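# ℂ-boundary knots up to nine crossings and links up to seven crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A link is a ℂ-boundary if an algebraic curve cuts it on the boundary of a smoothly embedded 4-ball in $\mathbb C^2$. Orevkov classified these links up to six crossings, leaving two of them undecided as strong ℂ-boundaries. We settle those two cases and extend the classification to links with seven crossings and to knots with at most nine crossings. The realizations come from a cancellation of handles on Seifert surfaces. The restrictions come from the Rasmussen invariant and from cyclic branched covers.

## 1. Introduction

Let $A\subset\mathbb C^2$ be an algebraic curve transverse to the boundary of a smoothly embedded 4-ball $B$. Boileau and Rudolph [4] called the link $A\cap\partial B$, oriented as the boundary of $A\cap B$, a *ℂ-boundary*. It is a *strong* ℂ-boundary if $A$ and $B$ can be chosen with $A\setminus B$ connected [11]. We denote the two classes by $\mathcal B$ and $\mathcal{SB}$.

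These classes contain the same knots. The class $\mathcal{SB}$ contains all quasipositive links and is closed under split and connected sums [11]. By complex conjugation, both classes are invariant under reversal of all components, so we ignore this reversal.

Kruzhilin and Orevkov [11] determined both classes up to five crossings. Orevkov [19] reached six crossings, except that membership in $\mathcal{SB}$ stayed open for two links. He also realized ten of the fifteen slice knots with at most nine crossings, leaving $8_8^*$, $8_{20}$, $9_{27}$, $9_{41}$ and $9_{46}$.

Here $L^*$ is the mirror image of $L$, and $8_{20}^*$ is the quasipositive form of $8_{20}$. We write $s$ for the Rasmussen invariant and $\sigma$ for the signature; the right-handed trefoil has $s=-\sigma=2$. The names $2_1$ (Hopf link), $3_1$, $5_1$, $5_2$, $6_2$ and $5_1^2$ (Whitehead link) denote the forms with $\sigma<0$. In braid words, $i$ and $\bar i$ stand for $\sigma_i$ and $\sigma_i^{-1}$. Let $T_4$ be the closure of $1111$, and let $T_4'$ be the positive link obtained by reversing one component of $T_4^*$.

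**Theorem 1.1.** *A knot $K$ with at most nine crossings is a ℂ-boundary if and only if either $s(K)>0$, or $K$ is slice and $K\ne 8_{20}$.*

Let $E_1=3_1\,\#\,T_4'^{\,*}$, and let $E_2$ and $E_3$ be the closures of $11\bar211\bar2\bar2$ and $111\bar2\bar1\bar1\bar2$.

**Theorem 1.2.** *Let $L$ be a non-split link with seven crossings and at least two components. Then $L\in\mathcal B$ if and only if $L\in\mathcal{SB}$. This happens exactly when*

- *$\sigma(L)<0$ and $L$ is none of $E_1,E_2,E_3$, or*
- *$L$ is $5_1^2\,\#\,2_1^*$ or its mirror image.*

As in the tables of [11] and [19], we leave aside links with a split unknotted component.

**Theorem 1.3.** *Let $L$ be a split link with seven crossings and no split unknot. Then $L\in\mathcal{SB}$ if and only if all its non-split factors are ℂ-boundaries. Exactly six such links lie in $\mathcal B\setminus\mathcal{SB}$:*
$$5_1\sqcup2_1^*,\quad 5_2\sqcup2_1^*,\quad 5_1^2\sqcup2_1^*,\quad (3_1\#2_1)\sqcup2_1^*,\quad 3_1\sqcup2_1\sqcup2_1^*,\quad T_4\sqcup3_1^*.$$

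**Theorem 1.4.** *The two six-crossing ℂ-boundaries left undecided in [19], namely $3_1\sqcup3_1^*$ and $\mathrm{L6n1}(0,0)^*$, are not strong.*

The construction in §2 combines two known operations. One is surgery on a slice link in a Seifert surface (see [5]). The other is the cutting of negative bands, used by Feller, Lewark and Lobb [7] to produce genus-minimizing cobordisms. When these operations cancel, they control the isotopy class of the resulting surface as well as its genus.

In §3, the use of $s$ is close to that in [7]. The use of branched covers follows Boileau, Boyer and Gordon [3], who treated quasipositive links; compare also [6]. The theorems are proved in §4.

## 2. A construction of ℂ-boundaries

### 2.1. Notation and terminology

Put $a_{ij}=(\sigma_i\cdots\sigma_{j-2})\sigma_{j-1}(\sigma_i\cdots\sigma_{j-2})^{-1}$, so that $a_{i,i+1}=\sigma_i$. A word $w$ in the $a_{ij}^{\pm1}$ defines a Seifert surface $S(w)$ of its closure $\hat w$. It consists of horizontal disks $D_i$ at height $i$ and a half-twisted band from $D_i$ to $D_j$ for each letter. The bands are placed clockwise as seen from above. Changing the sign of a separating band does not change the isotopy class of the surface.

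A surface is *quasipositive* if it is isotopic to $S(w)$ for a positive word $w$. Seifert's algorithm applied to a positive diagram gives such a surface [28]. We use Rudolph's theorem [27], [28] in the following form: *if a quasipositive surface $P$ is pushed into $B^4$, then $(B^4,P)$ is diffeomorphic to some $(B,A\cap B)$ with $A\setminus B$ connected.*

Let $R_m$ be the unknotted annulus whose core has self-linking $-m$. Let $\langle m_1,\dots,m_r\rangle$ denote a linear plumbing of $R_{m_1},\dots,R_{m_r}$. It is quasipositive if all $m_i>0$. Its boundary is the two-bridge link with fraction $2m_1-1/(2m_2-\cdots)$.

### 2.2. The construction

**Proposition 2.1.** *Let $\Sigma\subset S^3$ be a connected Seifert surface containing disjoint proper arcs $\alpha_1,\dots,\alpha_k$ and disjoint simple closed curves $J_1,\dots,J_k$. Suppose that:*

1. *cutting $\Sigma$ along the arcs gives a quasipositive surface $P$;*
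2. *$J_i$ crosses $\alpha_i$ exactly once and misses $\alpha_j$ for $j>i$;*
3. *the $J_i$ bound disjoint smooth disks in $B^4$ and have self-linking zero in $\Sigma$.*

*Then $\partial\Sigma\in\mathcal{SB}$. Moreover, $\partial\Sigma'\in\mathcal B$ for every subsurface $\Sigma'\subset\Sigma$ into which $P$ can be isotoped within $\Sigma$.*

*Proof.* Embed $\Sigma\times I$ radially in a collar of $\partial B^4$, with $\Sigma\times0=\Sigma$. Attach 2-handles along the curves $J_i\times1$, with the slice disks as cores. By (3), this gives an embedded 3-manifold $M\subset B^4$.

The manifold $\Sigma\times I$ is obtained from $P\times I$ by adding 1-handles with cocores $\alpha_i\times I$. By (2), the 2-handles cancel them one after another. Hence $(M,P)\cong(P\times I,P\times0)$.

Arrange that $P\subset\operatorname{Int}\Sigma'$ and $\Sigma'\subset\operatorname{Int}\Sigma$. Choose $f:\Sigma\to[1,2]$ with $f^{-1}(1)=\partial\Sigma$ and $f^{-1}(2)=P$, such that $3/2$ is a regular value and $\Sigma'=\{f\ge3/2\}$. In the larger ball $B'=B^4\cup(S^3\times[1,2])$ consider
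$$M'=M\cup\{(x,t):x\in\Sigma,\ 1\le t\le f(x)\}.$$
This is again a product over $P=M'\cap\partial B'$. So the closure $G$ of $\partial M'\setminus P$, with corners smoothed, is isotopic through $M'$ to a pushed-in copy of $P$. By Rudolph's theorem we may identify $G$ with $A\cap B'$, where $A\setminus B'$ is connected.

The sphere $S^3\times\{3/2\}$ meets $G$ in $\partial\Sigma'$, so $\partial\Sigma'\in\mathcal B$. The part of $G$ outside this sphere is a copy of $\Sigma'\setminus\operatorname{Int}P$. If $\Sigma'$ is a slightly shrunken $\Sigma$, every component of that part reaches $\partial B'$. In this case the realization is strong. ∎

### 2.3. Examples

**Example 2.2 (two Hopf bands).** Suppose that cutting a negative Hopf band in $\Sigma$, with core $c_-$, leaves a connected quasipositive surface. Suppose also that this surface contains the core $c_+$ of a positive Hopf band, and that $c_+\cup c_-$ is a trivial link. A band sum of $c_+$ and $c_-$ in $\Sigma$, avoiding the cut, is a ribbon knot with self-linking zero. Hence $\partial\Sigma\in\mathcal{SB}$.

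This applies to $S(w)$ when $w$ begins with $11$ and its only negative letters are two letters $\bar j$, provided no other band joins the disks below them to those above.

**Example 2.3 (linear plumbings).** Take consecutive annuli $R_{m_i},\dots,R_{m_j}$ in a linear plumbing, and smooth the $j-i$ intersections of their cores. The result is a connected sum of unknots. Its self-linking is $-(m_i+\dots+m_j)+\sum\pm1$, where the $j-i$ signs can be chosen freely.

Suppose the plumbing has exactly one negative entry, and that this entry belongs to one of the blocks
$$\langle2,-1\rangle,\quad\langle-2,1\rangle,\quad\langle2,1,-1\rangle,\quad\langle2,1,1,-1\rangle,$$
read in either direction. Then the self-linking can be made zero. Cutting the negative annulus, we see that the boundary lies in $\mathcal{SB}$.

For several curves we use the words
$$u_1=111\bar2\bar2\bar2,\quad u_2=1\bar21\bar21\bar2,\quad u_3=1\bar21\bar2\bar233,\quad u_4=11\bar21\bar2\bar23\bar23 .$$

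**Lemma 2.4.** *Let $w$ be a word in which each standard generator occurs, always with the same sign. Suppose that deleting some letters turns $w$ into one of the $u_i$, up to cyclic permutation and commutation of distant letters. If only positive letters are deleted, then $\hat w\in\mathcal{SB}$. If only negative letters are deleted, then $\hat w^*\in\mathcal{SB}$.*

*Proof.* We give curves on $S(u_i)\subset S(w)$ that form a trivial link and have self-linking zero. The letters of index $1,2,3$ are named $p_i,q_i,r_i$ in order of appearance. By $(xyzt)$ we mean the curve running through four bands in this order and along chords of the disks. Each curve of this form used below is a band sum of the cores of two opposite, unlinked Hopf bands, so it has self-linking zero.

*The word $u_1$.* Join $p_i$ to $q_{4-i}$ by nested chords in $D_2$. With $D_1$ and $D_3$, these three strips form an untwisted planar pair of pants. Take its boundary curves $(p_2p_3q_1q_2)$ and $(p_1p_2q_2q_3)$.

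*The word $u_2$.* The closure is the Borromean link. Take two of its components, pushed into the surface.

*The word $u_4=p_1p_2q_1p_3q_2q_3r_1q_4r_2$.* Take
$$J_1=(q_1q_3r_1r_2),\qquad J_2=(p_1p_2q_1q_4),\qquad J_3=(p_2p_3q_2q_3),$$
running parallel in the bands they share. Seen from above, they are convex quadrilaterals. Their vertices come in the order
$$p_1,\ p_2^{3},\ p_2^{2},\ q_1^{2},\ q_1^{1},\ p_3,\ q_2,\ q_3^{3},\ q_3^{1},\ r_1,\ q_4,\ r_2,$$
where a superscript names the curve.

The half twist of each shared band gives one crossing between chords of equal height. At these crossings $J_1$ passes over $J_2$ and $J_3$, and $J_3$ passes over $J_2$. The heights determine all other crossings. One finds that $J_1$ lies entirely over $J_2\cup J_3$. The two edges of $J_3$ at $p_2$ both pass over the edge $p_1p_2$ of $J_2$, and both pass under its edge $q_1q_4$. These two curves have no other crossings, so the link is trivial.

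*The word $u_3$.* It is obtained from $u_4$ by deleting $p_1$ and $q_4$. Keep $J_1$ and $J_3$.

It remains to choose the arcs. For $u_1$ and $u_2$, each of the two curves runs through a band of either sign that the other curve avoids. Cut these bands for the required sign. For $u_4$, cut $q_1,q_4,q_2$, or cut $r_1,p_1,p_3$ in the mirror case. For $u_3$, omit $q_4$ or $p_1$ from these lists. Condition (2) then holds, and every remaining negative band is separating. So Proposition 2.1 applies to $S(w)$ or to its mirror image. ∎

**Example 2.5 ($8_8$ and $8_8^*$).** Let $J_1\subset\langle2,-1\rangle$ be the curve of Example 2.3. Plumb $R_1$ to the first annulus and $R_{-1}$ to the second, both from the same side. This gives a surface $\langle1,2,-1,-1\rangle$ bounded by $8_8$ or its mirror image.

The cores of the new annuli each cross $J_1$ once. Their band sum $J_2$ along an arc of $J_1$ is disjoint from $J_1$ and has self-linking zero. Pushed off to the side of the plumbing, the two cores form a trivial link with $J_1$. Hence $J_1\cup J_2$ is a ribbon link.

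Cut the two negative annuli, with $\alpha_1$ in the inner one. For the mirror image, cut the two positive annuli in the same way. Thus both knots lie in $\mathcal{SB}$.

**Example 2.6 ($9_{41}$ and $9_{41}^*$).** In $S(u_2)$, give each positive band a second half twist and reverse the orientation of $D_1$. The boundary is the knot with Conway symbol $20{:}20{:}20$, that is, $9_{41}$ up to mirror image.

By short chords in $D_2$, join each doubled band to the next negative band, or each to the previous one. We get three unbraided strips from $D_1$ to $D_3$. Each has $2-1\pm1$ half twists, where the last term comes from the turn in $D_2$ and changes sign with our choice. One choice therefore gives an untwisted planar pair of pants. Take two of its boundary curves.

Cutting two negative bands leaves the surface of the positive pretzel diagram $P(2,2,2)$. In the mirror image, cutting two doubled bands leaves the fibre of $3_1$. So both knots lie in $\mathcal{SB}$.

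**Example 2.7 (doubly slice knots).** Suppose $K$ is an equatorial section of an unknotted sphere in $S^4$. Removing a point of this sphere off the equator gives $\mathbb C^2$ with a complex line, so $K\in\mathcal{SB}$. This covers $9_{46}$ and $9_{46}^*$ [15], and every knot $K\#-K^*$ [29].

## 3. Restrictions on ℂ-boundaries

Let $(A,B)$ realize $L$. Add lines far from $B$ and perturb the equation. We may then assume that the projective closure of $A$ is smooth, is transverse to the line at infinity, and has degree $d$ divisible by $12$. We may also assume that $A\setminus B$ has only one unbounded component $A_\infty$.

Put $F=A\cap B$. Let $A_0$ be the union of the bounded components of $A\setminus B$, and let $L_\infty$ be the sublink adjacent to $A_\infty$. A strong realization gives $A_0=\varnothing$.

Since $A$ is connected, $F\cup A_0$ has no closed component. The boundaries of distinct components of $F$ have linking number zero. The same holds for $A\setminus B$, because the exterior of $B$ in $S^4$ is a ball. In particular, if $L$ has two components with nonzero linking number, then $F$ is connected and $A_0=\varnothing$.

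### 3.1. The Rasmussen invariant

We use the following facts [24], [2], [17].

- If every component of a cobordism $C$ from $L$ to $L'$ meets $L$, then $s(L')\ge s(L)+\chi(C)$.
- Consequently $s(L)\le1-\chi(G)$ for every surface $G\subset B^4$ bounded by $L$ and without closed components.
- We have $s(L\sqcup L')=s(L)+s(L')-1$.
- We have $s=-\sigma$ for non-split alternating links.

A large round ball $B_R$ cuts out the torus link $T=T(d,d)$, and $s(T)=1-\chi(A\cap B_R)$. The region between $\partial B$ and $\partial B_R$ is $S^3\times I$. Applying the first fact to $A_\infty$ gives
$$s(L_\infty)\ \ge\ 1-\chi(F)-\chi(A_0). \tag{1}$$
Together with the second fact, this yields
$$s(L)=1-\chi(F)\qquad\text{if }A_0=\varnothing. \tag{2}$$

**Proposition 3.1.** *Let $Q$ be a knot, or a two-component link with nonzero linking number. If $s(Q)=-s(Q^*)>0$, then $L'\sqcup Q^*\notin\mathcal{SB}$ for every nonempty link $L'$.*

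*Proof.* In a strong realization, (2) gives $\chi(F)=2-s(L')+s(Q)$. Since the link is split, $F$ can be viewed as a cobordism from $L'$ to $Q$. If all its components meet $L'$, then $\chi(F)\le s(Q)-s(L')$. Otherwise some component is bounded by exactly $Q^*$, and $\chi(F)\le2-s(L')-s(Q)$. Both inequalities contradict the value of $\chi(F)$. ∎

**Lemma 3.2.** *Let $C$ be a cobordism without closed components from $T$ to a non-split alternating link $L'$. Suppose that one component of $C$ contains $T$ and meets $L'$. Then $s(L')\ge s(T)+\chi(C)$.*

*Proof.* The induced map on Lee homology has filtered degree $\chi(C)$. It sends a canonical generator to a combination, with nonzero coefficients, of the generators given by compatible orientations of $C$ [24, §4]. The generators for the orientation of $T$ and for its reverse therefore have linearly independent images.

Their span contains a class of filtration degree $s(T)+1$. Its image is a nonzero class of homological degree zero. By Lee's theorem on alternating links [13], such a class has filtration degree at most $s(L')+1$. ∎

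### 3.2. Cyclic covers

For $n=2$ or $6$, let $X$ be the $n$-fold cyclic cover of $\mathbb{CP}^2$ branched along the closure of $A$. Floer homology is taken over $\mathbb F_2$.

**Lemma 3.3.** *Let $W\subset X$ be a compact connected 4-dimensional submanifold lying over $\mathbb C^2$, with connected boundary $Y$. If $HF_{\rm red}(Y,\mathfrak s)=0$ for all torsion $\mathfrak s$, then $b^+(W)=0$.*

*Proof.* The canonical class $K_X$ is a positive multiple of the pulled-back class of a line. So it is ample, and it vanishes on $W$. The only Seiberg–Witten basic classes of $X$ are $\pm K_X$, with invariant $\pm1$ [8].

The complement $Z$ of $W$ contains the preimage of the line at infinity. Hence $b^+(Z)>0$, and $K_X\ne-K_X$ on $Z$. The sum of the invariants over all $\mathrm{Spin}^c$ structures that agree with the canonical one on $W$ and on $Z$ is therefore odd.

If $b^+(W)>0$, the gluing theorem [10, §§3.4–3.6, 26, 27] computes this sum through the reduced monopole homology of $Y$ in a torsion structure. That group is isomorphic to $HF_{\rm red}$ by [12], so the sum would vanish. ∎

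**Proposition 3.4.** *Let $L\in\mathcal B$, and suppose that the double branched cover of each non-split factor of $L$ is an L-space. Then $\sigma(L)\le0$. If $\sigma(L)=0$, the product of the determinants of the factors is a square.*

*Proof.* Take $n=2$ and let $W$ be the preimage of $B$. Its boundary is a connected sum of L-spaces and copies of $S^1\times S^2$. So $b^+(W)=0$, and $\sigma(L)=\sigma(W)\le0$.

If $\sigma(L)=0$, the intersection form of $W$ vanishes. Remove the summands $S^1\times S^2$ by attaching 3-handles. The form is still zero but is now nondegenerate over $\mathbb Q$, so $b_2=0$. Surgery on loops then gives a rational homology ball. The first homology of its boundary has square order. ∎

The hypothesis on the covers holds for all links with at most seven crossings. Indeed, each non-split factor is alternating [21] or has a spherical double cover.

### 3.3. The knot $8_{20}$

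Let $\gamma_0,\gamma_1,\gamma_2$ be nonseparating curves that cut a closed surface of genus two into two pairs of pants. Let $t_i$ be the positive Dehn twist along $\gamma_i$, and let $Y(a,b,c)$ be the mapping torus of $t_0^at_1^bt_2^c$.

**Lemma 3.5.** *If $a,b,c\ge1$, then $HF_{\rm red}(Y(a,b,c),\mathfrak s)=0$ for all torsion $\mathfrak s$.*

*Proof.* Let $H(Y)$ be the sum of the $U$-completed groups $HF^-(Y,\mathfrak s)$ over torsion $\mathfrak s$. We must show that it has no $U$-torsion.

*Step 1: reduction.* Let $a\ge0$ and $b,c\ge1$. Perform surgery on $\gamma_0\subset Y(a,b,c)$ with framing $-1$ or $0$ relative to the fibre. The results are $Y(a+1,b,c)$ and $Y'=N\#(S^1\times S^2)$, where $N$ is a circle bundle over the torus with Euler number $\pm(b+c)$. The module $H(Y')$ is torsion-free [23].

All three manifolds have $b_1=3$ and zero triple cup product. So each torsion $\mathrm{Spin}^c$ structure contributes rank $8$ [14]. The numbers of these structures are $m=ab+bc+ca$, $m+b+c$ and $b+c$ respectively.

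Since $\gamma_0$ is rationally null-homologous, the surgery triangle [18] restricts to torsion structures:
$$H(Y(a,b,c))\xrightarrow{\,f\,}H(Y(a+1,b,c))\to H(Y')\to H(Y(a,b,c)).$$
The ranks add, so the kernel of $f$ is torsion. As $H(Y')$ is torsion-free, $f$ maps the torsion submodule onto the torsion submodule. By symmetry in $a,b,c$, it suffices to treat $Y(1,1,1)$.

*Step 2: the manifold $Y(0,1,1)$.* This is zero surgery on $k\#k$. Here $k\subset S^1\times S^2$ is the binding of the open book with a punctured torus as page and one positive twist as monodromy.

The surgery triangle relating $k$ to $3_1$ and the unknot gives four generators $e,x,y,g$ of $\widehat{HFK}(k)$. Their Alexander and Maslov gradings are
$$(1,\tfrac12),\quad(0,-\tfrac12),\quad(0,-\tfrac12),\quad(-1,-\tfrac32).$$
The group $\widehat{HF}(S^1\times S^2)$ lies in degrees $\pm\frac12$, and $HF^\infty$ has rank two. After a change of basis, this forces the only nonzero differential over $\mathbb F_2[U,V]$ to be $\partial x=Ue+Vg$. Thus the complex of $k$ is the direct sum of those of $3_1$ and the unknot, up to grading shifts.

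By the Künneth and large surgery formulas [20], large surgery on $k\#k$ has $\widehat{HF}$ of dimension $3+1+1+1=6$ in the central structure. The integer surgery triangle then bounds the dimension of $\widehat{HF}(Y(0,1,1))$ in its only torsion structure by $6+4=10$.

Since $H(Y(0,1,1))$ has rank $8$, its torsion submodule is cyclic. It has dimension at most one in each degree, so the conjugation $\iota$ fixes it pointwise.

*Step 3: the manifold $Y(1,1,1)$.* The map $f:H(Y(0,1,1))\to H(Y(1,1,1))$ is a sum of cobordism maps $f_{\mathfrak t}$, and $f_{\bar{\mathfrak t}}\,\iota=\iota f_{\mathfrak t}$ [22]. By Steps 1 and 2, $\iota$ also fixes the torsion of $H(Y(1,1,1))$ pointwise. Hence $f_{\bar{\mathfrak t}}(z)=f_{\mathfrak t}(z)$ for every torsion element $z$.

The cobordism contains a closed surface of square $\pm3$, so no $\mathfrak t$ is self-conjugate. The terms of $f(z)$ cancel in pairs. Therefore $H(Y(1,1,1))$ is torsion-free. ∎

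**Proposition 3.6.** *The knot $8_{20}$ is not a ℂ-boundary.*

*Proof.* Let $K$ be $8_{20}$ or $8_{20}^*$, that is, the pretzel knot $P(3,-3,\pm2)$. It is obtained from the square knot $P(3,-3,0)$ by $\pm1$ surgery on a circle $\eta$ around the last column.

Zero surgery on the square knot is the double of the trefoil exterior, and $\eta$ is the double of an arc. On the closed braid $111$, this arc leaves one strand, goes around the other, and returns. It is properly isotopic to the cocore of a band of $S(111)$. To see this, put the trefoil on a standard torus. Both arcs can be moved to a chord joining two of the three points where the knot meets a meridian disk of the outer solid torus.

The trefoil exterior is the mapping torus of a map of order six that permutes the three cocores cyclically. Its double $\rho$ permutes $\gamma_0,\gamma_1,\gamma_2$ cyclically, and $\eta=\gamma_0$. The Seifert and fibre framings of $\eta$ agree, since both are symmetric under the reflection.

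Hence zero surgery on $K$ has monodromy $\rho t_0^{\pm1}$, whose sixth power is $(t_0t_1t_2)^{\pm2}$. So its six-fold cyclic cover is $Y(2,2,2)$, up to orientation.

Suppose that $K\in\mathcal B$. Since $s(K)=0$, the surface $F$ is a disk by (2). Take $n=6$, and let $W$ be the preimage of the exterior of $F$ in $B$. Lemmas 3.3 and 3.5 give $b^+(W)=0$.

The group $H_2(W;\mathbb Q)$ maps onto the second rational homology of the branched cover of $B$. The signature of that cover is the sum of the Levine–Tristram signatures $\sigma_K(\zeta^j)$ for $1\le j\le5$, where $\zeta=e^{\pi i/3}$ (Viro's formula; see [3, §3]). So this sum is at most zero.

The terms with $j=2,3,4$ vanish because $K$ is slice. The other two equal $\sigma_K(\zeta)$, which is $\pm1$ [15]. Thus $\sigma_K(\zeta)=-1$. This can hold for only one of the two mirror images, and $8_{20}^*$ is quasipositive. ∎

## 4. The classification

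We take the lists of knots and their invariants from [16]. The braid words, and the list of oriented prime links, come from [9]. Composite links are listed by their summands, as in [19]. In the tables, parentheses mark the letters to be deleted in Lemma 2.4.

### 4.1. Knots

*Proof of Theorem 1.1.* If $K\in\mathcal B$, then $s(K)=2g(F)$ by (2). So either $s(K)>0$ or $K$ is slice. Proposition 3.6 excludes $8_{20}$.

For the converse, consider first the slice knots. Ten are realized in [19, §4.2]. Examples 2.5–2.7 give both forms of $8_8$, $9_{41}$ and $9_{46}$. The closure of $u_4$ is $9_{27}$ up to mirror image, so Lemma 2.4 gives both of its forms.

When $s(K)\ne0$, it suffices to realize one of $K$ and $K^*$, because that one must have $s>0$. Up to mirror image there are 84 prime knots with at most nine crossings. Of these, 25 have $s=0$:

- the slice knots $6_1,8_8,8_9,8_{20},9_{27},9_{41},9_{46}$;
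- the non-slice knots $4_1,6_3,7_7,8_1,8_3,8_{12},8_{13},8_{17},8_{18},9_{14},9_{19},9_{24},9_{30},9_{33},9_{34},9_{37},9_{42},9_{44}$.

Another 26 are positive, and $8_{21}$ and $9_{45}$ are quasipositive [1]. The remaining 31 are $9_{39}$, $9_{48}$ and the knots in Table 1.

**Table 1. Prime knots.**

| Knot | Word | By | Knot | Word or surface | By |
|---|---|---|---|---|---|
| $6_2$ | $111\bar21\bar2$ | 2.2 | $9_{47}$ | $1\bar21\bar2(\bar3\bar2)1\bar2(\bar3)$ | $u_2$ |
| $7_6$ | $11\bar213\bar23$ | 2.2 | $9_{17}$ | $1\bar21\bar2\bar2(\bar2)3(\bar2)3$ | $u_3$ |
| $8_2$ | $11111\bar21\bar2$ | 2.2 | $9_{22}$ | $3(\bar2)3\bar21\bar2\bar2(\bar2)1$ | $u_3$ |
| $8_5$ | $111\bar2111\bar2$ | 2.2 | $9_{28}$ | $(1)1\bar21(3)\bar2\bar233$ | $u_3$ |
| $9_{11}$ | $1111\bar213\bar23$ | 2.2 | $9_{29}$ | $1\bar2\bar23(\bar2)1(\bar2)3\bar2$ | $u_3$ |
| $9_{20}$ | $111\bar213\bar233$ | 2.2 | $9_{31}$ | $(1)1\bar21\bar2(3)\bar233$ | $u_3$ |
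| $9_{25}$ | $11\bar43\bar4\,a_{13}a_{14}2$ | 2.2 | $8_4$ | $\langle-2,1,1,1\rangle$ | 2.3 |
| $9_{36}$ | $111\bar2113\bar23$ | 2.2 | $8_6$ | $\langle-1,2,1,1\rangle$ | 2.3 |
| $9_{43}$ | $111211\bar32\bar3$ | 2.2 | $8_{11}$ | $\langle2,1,1,-1\rangle$ | 2.3 |
| $8_7$ | $111(1)\bar2(1)\bar2\bar2$ | $u_1$ | $8_{14}$ | $\langle-1,1,2,1\rangle$ | 2.3 |
| $8_{10}$ | $111\bar2(11)\bar2\bar2$ | $u_1$ | $9_8$ | $\langle1,-2,1,1\rangle$ | 2.3 |
| $9_{26}$ | $111\bar2(1)\bar2(3)\bar2(3)$ | $u_1$ | $9_{12}$ | $\langle2,-1,1,1\rangle$ | 2.3 |
| $8_{16}$ | $(1)1\bar2(1)1\bar21\bar2$ | $u_2$ | $9_{15}$ | $\langle1,-1,2,1\rangle$ | 2.3 |
| $9_{32}$ | $(1)1\bar21\bar21(3)\bar2(3)$ | $u_2$ | $9_{21}$ | $\langle2,1,-1,1\rangle$ | 2.3 |
| $9_{40}$ | $1\bar21(3)\bar21(3)\bar2(3)$ | $u_2$ | | | |

For $9_{22}$ we have exchanged the indices $1$ and $3$ in the word of [9]. For $9_{25}$ the word of [9] is read backwards and conjugated, using $a_{13}a_{14}211=1\cdot2231\bar211\cdot\bar1$.

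The braid for $9_{48}$ equals $1\,a_{13}\,2\,\bar3\,a_{13}\,2\,\bar3$. Its subword $1\,a_{13}\,\bar3\,2\,\bar3$ spans a plumbing $\langle2,-1\rangle$. Take the curve of Example 2.3 and cut one band $\bar3$. The other band $\bar3$ becomes separating, so Proposition 2.1 applies.

The braid for $9_{39}$ equals $1\,a_{13}\,a_{24}^{-1}\,1\,4\,3\,\bar2\,a_{35}$. The bands $a_{24}^{-1},3,\bar2$ span an annulus with trivial boundary, since their product is conjugate to $\bar3$. Take its core, and cut the band $\bar2$. Move the first letter cyclically next to the other letter $1$, and slide bands twice by $a_{24}^{-1}a_{12}=a_{14}a_{24}^{-1}$. The result is
$$a_{13}\,a_{14}\,a_{14}\,a_{24}^{-1}\,4\,3\,a_{35}.$$
Its only negative band is separating, so Proposition 2.1 applies again.

Finally, the composite knots with $s>0$ are connected sums of ℂ-boundaries, with five exceptions. Example 2.2 applies to $3_1\#4_1$, $5_1\#4_1$ and $5_2\#4_1$: use a positive Hopf band in the first summand and the negative one in the second. The knots $5_1\#3_1^*$ and $3_1\#6_3$ are the closures of $111(11)\bar2\bar2\bar2$ and $111\bar2\bar2(3)\bar2(33)$, so Lemma 2.4 applies. ∎

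### 4.2. The two remaining six-crossing links

*Proof of Theorem 1.4.* Proposition 3.1 covers $3_1\sqcup3_1^*$.

The link $\mathrm{L6n1}(0,0)^*$, the closure of $11\bar2\bar1\bar1\bar2$, is $T(3,3)$ with one component reversed. It has $s=-2$ by [25, Thm. 1.1]. In a strong realization, (2) would force $F$ to consist of three disjoint disks. This is impossible because the linking numbers are $\pm1$. ∎

### 4.3. Non-split links with seven crossings

We recall a fact from [26]. Suppose each component of a link has even linking number with the rest. Then its Arf invariant equals that of any knot obtained by fusing the components with bands. This invariant vanishes if the link bounds a planar surface in $B^4$.

*Proof of Theorem 1.2.* Proposition 3.4 excludes all links with $\sigma>0$. Table 2 lists the oriented prime links up to mirror image. It realizes all those with $\sigma<0$, except $E_2$ and $E_3$, as strong ℂ-boundaries.

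**Table 2. Prime links.**

| Link | Word or surface | $\sigma$ | By |
|---|---|---|---|
| $7_1^2$ | $1111\bar21\bar2$ | $-3$ | 2.2 |
| $7_1^2$ | $\langle-2,1,1\rangle$ | $-1$ | 2.3 |
| $7_2^2$ | $111\bar2(1)\bar2\bar2$ | $-1$ | $u_1$ |
| $7_2^2$ | $\langle2,1,-1\rangle$ | $-1$ | 2.3 |
| $7_3^2$ | $\langle-1,2,1\rangle$ | $-1$ | 2.3 |
| $7_4^2$ | $111\bar211\bar2$ | $-3$ | 2.2 |
| $7_5^2$ | $11\bar213223$ | $-3$ | positive link |
| $7_5^2$ | $11\bar211\bar2\bar2$ | $-1$ | this is $E_2$ |
| $7_6^2$ | $(1)1\bar21\bar21\bar2$ | $-1$ | $u_2$ |
| $7_7^2$ | $1112112$ | $-5$ | positive link |
| $7_7^2$ | $111\bar2\bar1\bar1\bar2$ | $-1$ | this is $E_3$ |
| $7_8^2$ | $1112\bar1\bar12$ | $-1$ | quasipositive |
| $7_1^3$ | $11122\bar122$ | $-4$ | positive link |
| $7_1^3$ | $1\bar213\bar2\bar23$ | $0$ | determinant $20$ |

The last link and its mirror image are excluded by Proposition 3.4.

The composite links with $\sigma<0$ are connected sums of strong ℂ-boundaries from [11], except for $E_1$, $5_1\#2_1^*$, $5_2\#2_1^*$ and $T_4\#3_1^*$. Example 2.2 covers the second and third of these, and $u_1$ covers the fourth.

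The composite links with $\sigma=0$ are the sums $5_1^2\#2_1^*$ and $3_1\#2_1^*\#2_1^*$ and their mirror images. The first is the mirror image of $\hat u_3$, so both of its forms lie in $\mathcal{SB}$. The sums of the second kind have determinant $12$ and are excluded by Proposition 3.4.

It remains to exclude $E_1$, $E_2$ and $E_3$. Each has two components with linking number $\pm2$. So in any realization $F$ is connected and (2) holds.

The links $E_1$ and $E_2$ are alternating with $s=1$, so $F$ would be an annulus. But they fuse to $3_1$ and $6_3$ respectively, and hence have Arf invariant one.

The link $E_3$ differs from $\mathrm{L6n1}(0,0)^*$ by one band, so $s(E_3)\le-1$. On the other hand, (2) gives $s(E_3)\ge1$. ∎

### 4.4. Split links with seven crossings

*Proof of Theorem 1.3.* The factors have at most five crossings. By [11], such a non-split link is a ℂ-boundary exactly when it has $\sigma<0$ or equals $2_1\#2_1^*$, and it is then strong. If all factors are of this kind, then $L\in\mathcal{SB}$.

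Suppose some factor is not. The crossing numbers of the factors are $2+5$, $3+4$ or $2+2+3$. Proposition 3.4 excludes the links with $\sigma>0$. It also excludes those with $\sigma=0$ whose determinants multiply to $12$. What remains are the six links of the theorem and the three links
$$3_1\sqcup4_1,\qquad 3_1\sqcup T_4'^{\,*},\qquad (5_1^2)^*\sqcup2_1 .$$

*The six links.* None is strong, by Proposition 3.1. The link $3_1\sqcup2_1\sqcup2_1^*$ is a split sum of ℂ-boundaries, so it lies in $\mathcal B$ by [11, Prop. 3.6].

For each of the other five, realize the corresponding connected sum by Example 2.2, by $u_1$, or by the mirror image of $u_3$. The surface used is a boundary sum of two surfaces, and the arcs cut the second one to a disk. So $P$ can be isotoped into the first surface. Apply Proposition 2.1 with $\Sigma'$ the split union of the two.

We now exclude the last three links.

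*Case 1: $3_1\sqcup4_1$.* Neither knot is slice, and they are not concordant. Hence $\chi(F)\le-2$ and $\chi(A_0)\le0$. Then (1) gives $s(L_\infty)\ge3$, but every sublink has $s\le2$.

*Case 2: $3_1\sqcup T_4'^{\,*}$.* If $F$ is disconnected, its components are bounded by the two factors. A bounded component of $A\setminus B$ would then close up, so $A_0=\varnothing$. This contradicts Proposition 3.1.

If $F$ is connected, it has positive genus, because the Arf invariant is one. So $\chi(F)\le-3$, while $\chi(A_0)\le0$. Then (1) gives $s(L_\infty)\ge4$, which is again impossible.

*Case 3: $(5_1^2)^*\sqcup2_1$.* The Whitehead link has Arf invariant one, so it bounds no planar surface. The components of $2_1$ lie on one component of $F$ and on one component of $A\setminus B$. It follows that $\chi(F)\le0$.

Suppose first that $L_\infty$ meets $(5_1^2)^*$. Let $C$ be the part of $A$ between $\partial B_R$ and $\partial B$. Cap off $2_1$ in $C$ with a Hopf annulus, and discard the closed component if one appears. Such a component is not a sphere, so the Euler characteristic does not decrease. Lemma 3.2 now gives
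$$-1=s\big((5_1^2)^*\big)\ge s(T)+\chi(C)=1-\chi(F)\ge1,$$
a contradiction.

Otherwise $L_\infty=2_1$, and (1) gives $\chi(F\cup A_0)\ge0$. The surface $F\cup A_0$ is connected and has two boundary circles, so it is an annulus. Then $A_0$ is a planar surface bounded by a Whitehead link, which is impossible. ∎

## 5. Concluding remarks

### 5.1. Questions of Orevkov

By Theorem 1.4, the link $\mathrm{L6n1}(0,0)^*$ is a non-split ℂ-boundary that is not strong. This answers [19, Question 4.7].

Question 4.5 of [19] asks whether $K\sqcup-K^*$ fails to be strong for every nontrivial quasipositive knot $K$. By Proposition 3.1 this is true when $K$ is not slice. It is false for $K=9_{46}^*$, by Example 2.7. That example also shows that $K\#-K^*$ is always a ℂ-boundary, which settles the second part of [19, Question 4.3].

### 5.2. Some open questions

We have no criterion valid for all crossing numbers. The knots $8_{20}$ and $8_{20}^*$ are both slice, so concordance invariants alone cannot provide one.

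**Question 5.1.** Is a ribbon knot a ℂ-boundary whenever its Alexander polynomial has no root on the unit circle? The pretzel knot $P(3,-3,5)$ and its mirror image are a test case.

**Question 5.2.** Is every non-split alternating ℂ-boundary strong? By [11], [19] and Theorem 1.2, this is so up to seven crossings.
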